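\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Uniform recurrence for hyperbolic automorphisms of the $2$-torus:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a hyperbolic automorphism of $\mathbb{T}^2$ with spectral radius $\lambda$. Let $\mathcal{U}(\alpha)$ be the set of points that, for every large $N$, return to within $\lambda^{-\alpha N}$ of themselves by time $N$. Lamprinakis, Persson and Rodriguez Sponheimer stated a formula for the Hausdorff dimension of this set. We give a short computation of the dimension by counting periodic points in rectangles, with no symbolic dynamics. It confirms their formula for $\alpha\le 2-\sqrt3$ and for $\alpha\ge 1/2$, and shows that the formula is false in between. The dimension first vanishes at $\alpha=1/2$, not at $\alpha=1/3$.
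\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e's recurrence theorem says that typical orbits come back close to where they started, and Boshernitzan~\cite{Bo} estimated how close they come at infinitely many times. Dirichlet's theorem on rational approximation suggests a more demanding question, in which a good return is required before \emph{every} large time. Such uniform problems were studied by Kim and Liao~\cite{KL} for rotations and by Bugeaud and Liao~\cite{BL} for $\beta$-transformations with a fixed target. For returns to the starting point under a $\beta$-transformation, at the rate $\beta^{-\alpha N}$ with $0\le\alpha\le1$, Zheng and Wu~\cite{ZW} obtained the dimension $(1-\alpha)^2/(1+\alpha)^2$.

We turn to the hyperbolic case. Throughout, $A$ is a hyperbolic $2\times2$ integer matrix with $\det A=\pm1$, and $\lambda>1$ is its spectral radius. We put $T(x)=Ax \pmod 1$ and let $d$ be the usual distance on $\mathbb{T}^2$. The non-uniform problem was solved by Hu and Persson~\cite{HP}; see also the survey~\cite{HHL}. We quote their result for comparison only.

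\begin{theorem}[Hu and Persson]
For $\alpha>0$, the set of $x$ with $d(T^nx,x)<\lambda^{-\alpha n}$ for infinitely many $n$ has Hausdorff dimension $\min\{2/(1+\alpha),\,1/\alpha\}$.
\end{theorem}

Its uniform counterpart, for $\alpha\ge0$, is the set
\[
\mathcal{U}(\alpha):=\bigl\{x\in\mathbb{T}^2:\ \text{for all large $N$ there is $1\le n\le N$ with } d(T^nx,x)\le\lambda^{-\alpha N}\bigr\}.
\]
Lamprinakis, Persson and Rodriguez Sponheimer \cite[Theorem~2]{LPR} state that $\mathcal{U}(1/3)$ has the cardinality of the continuum and that $\dim_H\mathcal{U}(\alpha)$ equals
\[
\frac{2(1-\alpha)^2}{(1+\alpha)^2},\qquad \frac{(1-\sqrt{2\alpha})^2}{\alpha},\qquad \frac{1-3\alpha}{1-\alpha},\qquad 0
\]
on the four consecutive intervals with endpoints $0,\ 3-2\sqrt2,\ 2-\sqrt3,\ 1/3,\ \infty$. \emph{This formula is false for $2-\sqrt3<\alpha<1/2$}, so their theorem cannot be proved as stated. The following result contains all of its other assertions and gives the correct value in that range.

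\begin{theorem}\label{main}
For every $\alpha\ge0$,
\[
\dim_H\mathcal{U}(\alpha)=D(\alpha):=
\begin{cases}
\dfrac{2(1-\alpha)^2}{(1+\alpha)^2}, & 0\le\alpha\le3-2\sqrt2,\\[10pt]
\dfrac{(1-\sqrt{2\alpha})^2}{\alpha}, & 3-2\sqrt2\le\alpha\le1/2,\\[10pt]
0, & \alpha\ge1/2.
\end{cases}
\]
Moreover, $\mathcal{U}(\alpha)$ has the cardinality of the continuum for every $\alpha<1/2$, and in particular for $\alpha=1/3$.
\end{theorem}

For example, $\dim_H\mathcal{U}(1/3)=5-2\sqrt6>0$. The function $D$ is continuous, and its one phase transition in $(0,1/2)$ occurs where $D(\alpha)=1$. Both non-zero branches come from a single equation: for $\alpha\le1/2$, substitution shows that $s=D(\alpha)$ solves
\begin{equation}\label{eq:D}
\alpha\bigl(\sqrt2+\sqrt s\,\bigr)^2=\min\{1,\,2-s\}.
\end{equation}

The argument of \cite{LPR} codes the system by a Markov partition, tracks overlapping blocks of digits, and transfers the result back to the torus. We work in the plane instead. The points that return well at time $n$ fill thin rectangles around the points of period $n$, and all we need to know about $T$ is how many periodic points a rectangle contains. The upper bound then reduces to one application of the Cauchy--Schwarz inequality, which produces \eqref{eq:D} directly.

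Several ideas are borrowed. The description of returns by thin neighbourhoods of periodic points, and the two ways of covering these by squares, are from \cite{HP}. Lemma~\ref{count} is a standard kind of lattice point estimate, and related counts appear in \cite{HPWZ}. Return times in geometric progression are used in \cite{BL}, and both ratios that we choose in the lower bound were found in \cite{LPR}. No result of these papers is used in the proof, which relies only on the two textbook facts in Section~\ref{sec:tools}.

Section~\ref{sec:prelim} reformulates the problem in terms of rectangles. Sections~\ref{sec:lower} and~\ref{sec:upper} give the two dimension bounds, and Section~\ref{sec:card} treats cardinality. Section~\ref{sec:compare} locates the error in \cite{LPR}.

\section{Preliminaries}\label{sec:prelim}

We write $z^+=\max\{z,0\}$, and $f\asymp g$ when $f/g$ lies between two positive constants.

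\subsection{Periodic points}
The eigenvalues of $A$ are real, say $\lambda_1=\pm\lambda$ and $\lambda_2=\pm\lambda^{-1}$. We use coordinates on $\mathbb{R}^2$ in which $A=\operatorname{diag}(\lambda_1,\lambda_2)$, so the expanding direction is horizontal. The integer lattice becomes a lattice $\Lambda$ with $A\Lambda=\Lambda$. Whatever the signs,
\begin{equation}\label{eq:eig}
|\lambda_1^n-1|\asymp\lambda^n\quad\text{and}\quad|\lambda_2^n-1|\asymp1\qquad(n\ge1).
\end{equation}
The points fixed by $T^n$ lift to the lattice $P_n:=(A^n-I)^{-1}\Lambda$. Rectangles are closed and have sides parallel to the axes, and $|Q|$ denotes the area of $Q$.

\begin{lemma}\label{count}
There is $C\ge1$ such that, for every $n\ge1$ and every rectangle $Q$,
\begin{enumerate}
\item[(a)] $Q$ contains at most $C\max\{1,\lambda^n|Q|\}$ points of $P_n$;
\item[(b)] $Q$ contains a point of $P_n$ if $|Q|\ge C\lambda^{-n}$.
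\end{enumerate}
\end{lemma}

\begin{proof}
For any $j\in\mathbb{Z}$, the map $A^j(A^n-I)$ sends $P_n$ onto $\Lambda$. By \eqref{eq:eig} it sends $Q$ onto a rectangle $Q'$ with $|Q'|\asymp\lambda^n|Q|$. Raising $j$ by one multiplies the ratio of the width of $Q'$ to its height by $\lambda^2$, so we can choose $j$ to put this ratio in $[\lambda^{-1},\lambda]$. Both sides of $Q'$ are then comparable to $(\lambda^n|Q|)^{1/2}$. It remains to note that a square of side $\ell$ contains $O(\max\{1,\ell^2\})$ points of the fixed lattice $\Lambda$, and at least one if $\ell$ is large.
\end{proof}

\subsection{Recurrence and boxes}
An \emph{$(n,r)$-box} is a rectangle
\[
p+[-\lambda^{-n-r},\lambda^{-n-r}]\times[-\lambda^{-r},\lambda^{-r}],\qquad p\in P_n.
\]
Let $R(n,r)$ be the union of all $(n,r)$-boxes; it shrinks as $r$ grows. Put
\[
\mathcal{V}(\alpha):=\bigl\{x\in\mathbb{R}^2:\ \text{for all large real $N$ there is $1\le n\le N$ with } x\in R(n,\alpha N)\bigr\},
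\]
and let $\pi\colon\mathbb{R}^2\to\mathbb{T}^2$ be the quotient map.

\begin{lemma}\label{boxes}
If $0\le\beta<\alpha$, then $\mathcal{V}(\alpha)\subset\pi^{-1}\mathcal{U}(\beta)$ and $\pi^{-1}\mathcal{U}(\alpha)\subset\mathcal{V}(\beta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:eig}, uniformly in $x$ and $n$,
\[
d(T^n\pi x,\pi x)=\min_{p\in P_n}\|(A^n-I)(x-p)\|\asymp\min_{p\in P_n}\max\{\lambda^n|x_1-p_1|,\,|x_2-p_2|\}.
\]
The last quantity is at most $\lambda^{-r}$ exactly when $x\in R(n,r)$. For large $N$, the factor $\lambda^{(\alpha-\beta)N}$ absorbs the implied constants and the effect of rounding $N$ down to an integer.
\end{proof}

The map $\pi$ preserves Hausdorff dimension and $D$ is continuous. The dimension formula in Theorem~\ref{main} therefore follows from Lemma~\ref{boxes} and the bounds \eqref{I} and \eqref{II} below. (At $\alpha=0$ the upper bound is trivial.)

\subsection{Dimension estimates}\label{sec:tools}
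We use the standard lower bound for Cantor sets and Marstrand's slicing inequality.

\begin{proposition}[{\cite[Example~4.6]{F}}]\label{falconer}
Let $E_0\supset E_1\supset\cdots$ be finite unions of disjoint closed intervals whose maximal lengths tend to zero, with $E_0$ a single interval. Suppose that each interval of $E_k$ contains $m_k\ge2$ intervals of $E_{k+1}$, separated by gaps of at least $h_k$, where $0<h_{k+1}<h_k$. Then
\[
\dim_H\bigcap_kE_k\ \ge\ \liminf_{k\to\infty}\frac{\log(m_0\cdots m_{k-1})}{-\log(m_kh_k)}.
\]
\end{proposition}

\begin{proposition}[{\cite[Corollary~7.12]{F}}]\label{marstrand}
If $E\subset\mathbb{R}^2$ meets every horizontal line in a set of Hausdorff dimension at least $\tau>0$, then $\dim_HE\ge1+\tau$.
\end{proposition}

The first of these will be applied in the following form.

\begin{lemma}\label{cantor}
Let $\theta>1$, $0<a<b$, $\ell_k\asymp\lambda^{-a\theta^k}$ and $h_k\asymp\lambda^{-b\theta^k}$. For all large $k$, let $\mathcal{I}_k$ be a non-empty family of closed intervals of length $\ell_k$. Suppose that every closed subinterval of length $h_k$ of a member of $\mathcal{I}_k$ contains a member of $\mathcal{I}_{k+1}$. Then the set of points that lie in a member of $\mathcal{I}_k$ for all large $k$ contains a Cantor set of dimension at least
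\[
\frac{b-a}{a(\theta-1)}.
\]
\end{lemma}

\begin{proof}
Start with one member of $\mathcal{I}_{k_0}$, where $k_0$ is large. In each interval chosen from $\mathcal{I}_k$, mark $m_k=\lfloor\ell_k/(2h_k)\rfloor\ge2$ subintervals of length $h_k$ separated by gaps of length $h_k$. Choose one member of $\mathcal{I}_{k+1}$ in each of them. Proposition~\ref{falconer} applies to the resulting Cantor set, and
\[
\frac{\log(m_{k_0}\cdots m_{k-1})}{-\log(m_kh_k)}
=\frac{(b-a)(\theta^{k_0}+\dots+\theta^{k-1})+O(k)}{a\theta^k+O(1)}\longrightarrow\frac{b-a}{a(\theta-1)}.\qedhere
\]
\end{proof}

\section{Lower bound}\label{sec:lower}

Our aim here is the inequality
\begin{equation}\tag{I}\label{I}
\dim_H\mathcal{V}(\alpha)\ge D(\alpha)\qquad\text{for } 0<\alpha<1/2,\ \ \alpha\ne3-2\sqrt2.
\end{equation}
When $D(\alpha)>1$ we find a Cantor set in each horizontal line. When $D(\alpha)<1$ we find one in the projection to the vertical axis.

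\begin{proof}[Proof of \eqref{I}]
Given $\theta>1$, put
\[
n_k=\lfloor\theta^k\rfloor,\qquad r_k=\alpha\theta^{k+1},\qquad u_k=\lambda^{-n_k-r_k},\qquad v_k=\lambda^{-r_k}.
\]
Call an $(n_k,r_k)$-box a \emph{box of level $k$}. It has width $2u_k$ and height $2v_k$. If $\theta^k\le N<\theta^{k+1}$, then $n_k\le N$ and $r_k\ge\alpha N$. Hence a point that lies in a box of level $k$ for all large $k$ belongs to $\mathcal{V}(\alpha)$.

\medskip
\emph{Case 1: $0<\alpha<3-2\sqrt2$.} Take $\theta=2/(1-\alpha)$ and fix a horizontal line $L$. Let $\mathcal{I}_k$ consist of the non-empty intersections of $L$ with boxes of level $k$, and put
\[
\ell_k=2u_k,\qquad h_k=C\lambda^{-n_{k+1}}/v_{k+1}.
\]
In the notation of Lemma~\ref{cantor}, $a=1+\alpha\theta$ and $b=\theta-\alpha\theta^2$. Thus
\[
a=\theta-1=\frac{1+\alpha}{1-\alpha},\qquad b-a=\frac{1-6\alpha+\alpha^2}{(1-\alpha)^2}>0.
\]

Let $J\subset L$ be any closed interval of length $h_k$. The rectangle with the same centre, width $h_k/2$ and height $2v_{k+1}$ has area $C\lambda^{-n_{k+1}}$. By Lemma~\ref{count}(b) it contains a point $p\in P_{n_{k+1}}$. The box of level $k+1$ centred at $p$ meets $L$. Since $u_{k+1}/h_k=v_{k+1}^2/C\to0$, for large $k$ this intersection lies in $J$.

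Lemma~\ref{cantor} now gives $\dim_H(\mathcal{V}(\alpha)\cap L)\ge(1-6\alpha+\alpha^2)/(1+\alpha)^2$. As $L$ is arbitrary, Proposition~\ref{marstrand} yields
\[
\dim_H\mathcal{V}(\alpha)\ge1+\frac{1-6\alpha+\alpha^2}{(1+\alpha)^2}=D(\alpha).
\]

\medskip
\emph{Case 2: $3-2\sqrt2<\alpha<1/2$.} Take $\theta=1/(1-\sqrt{2\alpha})$ and put
\[
\ell_k=2v_k,\qquad h_k=2C\lambda^{-n_{k+1}}/u_k.
\]
This time $a=\alpha\theta$ and $b=\theta-1-\alpha\theta$. Since $\theta-1=\theta\sqrt{2\alpha}$, we have
\[
b-a=(1-2\alpha)\theta-1=\sqrt{2\alpha}>0,\qquad \frac{b-a}{a(\theta-1)}=\frac1{\alpha\theta^2}=D(\alpha)<1.
\]
The last inequality says that $b<a\theta$, so $v_{k+1}/h_k\to0$. Fix $k_0$ such that $h_k\le\ell_k$, $u_{k+1}\le u_k/2$ and $v_{k+1}\le h_k/4$ for all $k\ge k_0$.

Let $H\times J$ be a box of level $k\ge k_0$, and let $J'\subset J$ be a closed interval of length $h_k$. The rectangle concentric with $H\times J'$ and with sides half as long has area $u_kh_k/2=C\lambda^{-n_{k+1}}$. So it contains a point of $P_{n_{k+1}}$. By the choice of $k_0$, the box of level $k+1$ centred there lies in $H\times J'$.

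Let $E_{k_0}$ be one box of level $k_0$. Inductively, let $E_{k+1}$ be the union of the boxes of level $k+1$ that lie in one of the boxes forming $E_k$. These compact sets decrease, and $E=\bigcap_kE_k$ is contained in $\mathcal{V}(\alpha)$. Let $\mathcal{I}_k$ consist of the projections to the vertical axis of the boxes forming $E_k$. By the previous paragraph these families satisfy the hypothesis of Lemma~\ref{cantor}. By compactness, the projection of $E$ is the intersection of the projections of the $E_k$. It therefore contains a Cantor set of dimension at least $D(\alpha)$. Projection does not increase dimension, so $\dim_H\mathcal{V}(\alpha)\ge D(\alpha)$.
\end{proof}

\section{Upper bound}\label{sec:upper}

The matching inequality is
\begin{equation}\tag{II}\label{II}
\dim_H\mathcal{V}(\alpha)\le D(\alpha)\qquad\text{for all }\alpha>0.
\end{equation}
Fix $s$ with $D(\alpha)<s<2$ and put $t=(s-1)^+$, so that $1-t=\min\{1,2-s\}>0$. Then $\alpha(\sqrt2+\sqrt s)^2>1-t$. For $\alpha\le1/2$ this follows from \eqref{eq:D} by monotonicity in $s$, and for $\alpha>1/2$ it is obvious. We can thus choose $q>1$ with
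\[
\kappa:=\frac{\alpha(\sqrt2+\sqrt s)^2}{q(1-t)}>1.
\]
In this section $r_k=\alpha q^k$. We shall test the recurrence condition only at the times $N=q^k$. The next lemma supplies infinitely many $k$ at which covering is cheap.

\begin{lemma}\label{key}
Let $(n_k)_{k\ge m}$ be a non-decreasing sequence of positive integers with $n_k\le q^k$, and put
\[
F_k=\sum_{j=m}^{k-1}(n_{j+1}-n_j-2r_j)^+.
\]
Then, for infinitely many $k$,
\begin{equation}\label{eq:cheap}
F_k\le sr_k+tn_k.
\end{equation}
\end{lemma}

\begin{proof}
Put $G_k=n_k-F_k$. Since $0\le F_k\le n_k-n_m$, we have $0<G_k/n_k\le1$. Suppose that \eqref{eq:cheap} fails for all large $k$. For such $k$,
\[
(1-t)n_k>G_k+sr_k.
\]
If $F_{k+1}=F_k$, then $G_{k+1}/n_{k+1}=1-F_k/n_{k+1}\ge G_k/n_k$. If $F_{k+1}>F_k$, then $G_{k+1}=G_k+2r_k$, and the Cauchy--Schwarz inequality gives
\[
(1-t)\,n_kG_{k+1}\ \ge\ (G_k+sr_k)(2r_k+G_k)\ \ge\ \bigl(\sqrt2+\sqrt s\,\bigr)^2r_kG_k.
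\]
As $r_k\ge\alpha n_{k+1}/q$, in this case
\[
\frac{G_{k+1}}{n_{k+1}}\ge\kappa\,\frac{G_k}{n_k}.
\]
The second case occurs infinitely often, because $F_k>sr_k\to\infty$. Hence $G_k/n_k\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{II}]
Fix a rectangle $K$ and an integer $m\ge1$. Let $W$ be the set of $x\in K$ such that, for every $k\ge m$, there is $1\le n\le q^k$ with $x\in R(n,r_k)$. Countably many such sets cover $\mathcal{V}(\alpha)$, so it is enough to show that $\dim_HW\le s$. For $x\in W$, let $n_k(x)$ be the least such $n$. Since $R(n,r_{k+1})\subset R(n,r_k)$, the sequence $n_k(x)$ is non-decreasing.

Fix $k\ge m$ and a non-decreasing tuple $(n_m,\dots,n_k)$ with $1\le n_j\le q^j$. There are at most $q^{k^2}$ such tuples. A point $x\in W$ with $n_j(x)=n_j$ for $m\le j\le k$ lies in boxes $Q_m,\dots,Q_k$, where $Q_j$ is an $(n_j,r_j)$-box. We count the possible sequences of boxes.

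The number of choices for $Q_m$ is bounded by a constant $C_0$ independent of $k$. The box $Q_{j+1}$ meets $Q_j$ and is neither wider nor taller. Its centre therefore lies in the rectangle concentric with $Q_j$ and with sides twice as long, whose area is $16\lambda^{-n_j-2r_j}$. By Lemma~\ref{count}(a), given $Q_j$ there are at most $16C\lambda^{(n_{j+1}-n_j-2r_j)^+}$ choices for $Q_{j+1}$. In total there are at most
\[
C_0(16C)^k\lambda^{F_k}
\]
choices for $Q_k$.

If $s\le1$, cover $Q_k$ by one square of side $2\lambda^{-r_k}$. If $s>1$, cover it by $\lceil\lambda^{n_k}\rceil$ squares of side $2\lambda^{-n_k-r_k}$. In both cases the sides are at most $2\lambda^{-r_k}$, and their $s$-th powers sum to at most $8\lambda^{-sr_k-tn_k}$.

Let $\mathcal{C}_k$ be the collection of all squares obtained in this way from tuples satisfying \eqref{eq:cheap}. For every $\varepsilon>0$,
\[
\sum_{S\in\mathcal{C}_k}(\operatorname{side}S)^{s+\varepsilon}\ \le\ 8C_0\,q^{k^2}(16C)^k\bigl(2\lambda^{-\alpha q^k}\bigr)^{\varepsilon},
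\]
and the right-hand side is summable in $k$. By Lemma~\ref{key}, $\bigcup_{k\ge k_1}\mathcal{C}_k$ covers $W$ for every $k_1\ge m$. Thus $W$ has zero $(s+\varepsilon)$-dimensional Hausdorff measure. Letting $\varepsilon\to0$ and then $s\to D(\alpha)$ gives \eqref{II}.
\end{proof}

\section{Cardinality}\label{sec:card}

Let $\alpha<1/2$, and choose $\alpha'$ with $\max\{\alpha,3-2\sqrt2\}<\alpha'<1/2$. By Case~2 of Section~\ref{sec:lower}, a projection of $\mathcal{V}(\alpha')$ contains a Cantor set, so $\mathcal{V}(\alpha')$ has the cardinality of the continuum. The map $\pi$ is countable-to-one and, by Lemma~\ref{boxes}, sends $\mathcal{V}(\alpha')$ into $\mathcal{U}(\alpha)$. This completes the proof of Theorem~\ref{main}. \qed

\section{Relation between the two dimension formulas}\label{sec:compare}

The formula of \cite{LPR} is strictly smaller than $D(\alpha)$ on the whole interval $(2-\sqrt3,1/2)$. This is clear for $\alpha\ge1/3$. For $2-\sqrt3<\alpha<1/3$ it follows from
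\[
\frac{(1-\sqrt{2\alpha})^2}{\alpha}-\frac{1-3\alpha}{1-\alpha}=\frac{(1-\alpha-\sqrt{2\alpha})^2}{\alpha(1-\alpha)}>0.
\]

The discrepancy comes from the reduction to $\theta\le1/\alpha$ in \cite[Section~4]{LPR}, where $\theta=\limsup n_{k+1}/n_k$ for the successive best return times $n_k$. In the coding space, the return at time $n_k$ requires
\begin{equation}\label{eq:symb}
x_{n_k+i}=x_i\qquad\text{for }|i|\le\alpha n_{k+1}.
\end{equation}
If $\theta>1/\alpha$, the left endpoints $n_k-\alpha n_{k+1}$ of the repeated blocks tend to $-\infty$ along a subsequence. It is inferred there that only countably many sequences remain. However, \eqref{eq:symb} only makes the sequence periodic on a finite window, and the next period can be longer than that window.

For an example in the full shift on two symbols, take $\alpha=2/5$ and $n_k=10^k$. Condition \eqref{eq:symb} says that $x$ has period $n_k$ on $[-4n_k,5n_k]$, a window of $9n_k+1$ digits. Append any $n_k-1$ digits to get a word of length $n_{k+1}$, and repeat this word periodically over $[-4n_{k+1},5n_{k+1}]$. The next condition now holds and the earlier ones are undisturbed. Iterating gives uncountably many sequences, although $n_k-\alpha n_{k+1}\to-\infty$.

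The optimal ratio $\theta=1/(1-\sqrt{2\alpha})$ exceeds $1/\alpha$ exactly when $\alpha>2-\sqrt3$. The branch $(1-3\alpha)/(1-\alpha)$ in \cite{LPR} is the value of
\[
\frac{(1-2\alpha)\theta-1}{\alpha\theta(\theta-1)}
\]
at the endpoint $\theta=1/\alpha$ imposed by that reduction. Without the reduction, the second branch continues to $\alpha=1/2$.

\end{document}
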